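\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{question}[thm]{Question}
\numberwithin{equation}{section}

\newcommand{\F}{\mathbb F}
\newcommand{\Z}{\mathbb Z}
\newcommand{\Q}{\mathbb Q}
\renewcommand{\P}{\mathbb P}
\newcommand{\Spin}{\operatorname{Spin}}
\newcommand{\Gal}{\operatorname{Gal}}
\newcommand{\Alt}{\operatorname{Alt}}
\newcommand{\on}[1]{\operatorname{#1}}
\newcommand{\pf}[1]{\langle\!\langle #1\rangle\!\rangle}

\title{$E_8$-torsors and spin torsors not split by genus one curves}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We construct an $E_8$-torsor, and a $\Spin_n$-torsor for every $n\geqslant 15$, which remain non-trivial over the function field of every genus one curve. We also prove that no such torsor exists for $\Spin_n$ with $n\leqslant 14$, or for $G_2$, $F_4$ and simply connected $E_6$. In characteristic different from $2$ and $3$, this decides the genus one case of a question of Ofek, Reichstein and Scavia for every simply connected almost simple group except $E_7$.
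\end{abstract}

\maketitle

\section{Introduction}

Let $k$ be an algebraically closed field, let $G$ be a connected linear algebraic group over $k$, and let $X$ be a $G$-torsor over a field $K\supset k$. All curves in this paper are smooth, projective and geometrically connected. A curve $C$ over $K$ \emph{splits} $X$ if $X$ is trivial over the function field $K(C)$. We use the same word for Galois cohomology classes. The following is the one-dimensional case of a question of Ofek, Reichstein and Scavia \cite[Question 1.7]{ORS}, asked for a fixed group $G$.

\begin{question}\label{question}
Is every $G$-torsor, over every field $K\supset k$, split by a genus one curve over $K$?
\end{question}

If $G$ is reductive with Borel subgroup $B$, then $C$ splits $X$ exactly when there is a $K$-morphism from $C$ to the twisted flag variety $X/B$. Thus Question~\ref{question} asks whether all these flag varieties receive a map from a genus one curve.

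For $G=\on{PGL}_n$ the question is due to Clark and Saltman. The following results are known.
\begin{itemize}
\item The answer is positive for $\on{PGL}_n$ when $n\leqslant 5$, by de Jong and Ho \cite{dJH}.
\item It is negative for $\on{PGL}_{p^r}$ when $p\neq\on{char}(k)$ is a prime and $r\geqslant 7$ (or $r\geqslant 6$, if $p$ is odd), by Reichstein and Scavia \cite{RS}.
\item It is negative for every $G$ which has an elementary abelian $p$-subgroup $A$, with $p\neq\on{char}(k)$, such that $A/(A\cap T)$ has rank at least $7$ (or $6$, if $p$ is odd) for every maximal torus $T$; see \cite[Theorem 1.8]{ORS}.
\end{itemize}
The last criterion does not reach $E_8$. For this group, Ofek, Reichstein and Scavia obtain four torsors which no genus one curve splits simultaneously \cite[Section 8]{ORS}. This leaves Question~\ref{question} open for $E_8$. We show that one torsor is enough.

\begin{thm}\label{mainthm}
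Let $k$ be an algebraically closed field of characteristic different from $2$, and let $K=k(s,t_1,t_2,t_3,t_4)$ be the rational function field in five variables. Let $G$ be $E_8$, or $\Spin_n$ with $n\geqslant 15$. There is a $G$-torsor over $K$ whose Rost invariant is non-zero over $K(C)$ for every genus one curve $C$ over $K$. In particular, no genus one curve splits this torsor.
\end{thm}

The bound $n\geqslant 15$ is sharp, by the next result.

\begin{thm}\label{classification}
Suppose that $\on{char}(k)\neq 2,3$. Let $G$ be a simply connected almost simple $k$-group which is not of type $E_7$. Then Question~\ref{question} has a negative answer if and only if $G$ is $E_8$, or $\Spin_n$ with $n\geqslant 15$.
\end{thm}

We do not know the answer for $E_7$. Combining Theorem~\ref{mainthm} with Totaro's computation of the torsion index of $E_8$, we also obtain the following.

\begin{cor}\label{versal}
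Suppose that $\on{char}(k)\neq 2$. A curve which splits a versal $E_8$-torsor has genus at least $1441$.
\end{cor}

Here is an outline of the proof of Theorem~\ref{mainthm}. Choose six distinct elements $\lambda_{ij}\in k$, for $1\leqslant i<j\leqslant 4$, set $a_{ij}=s-\lambda_{ij}$, and define
\begin{equation}\label{xi}
\xi=\sum_{1\leqslant i<j\leqslant 4}(a_{ij})\cup(t_i)\cup(t_j)\in H^3(K,\Z/2\Z).
\end{equation}
Although $\xi$ is a sum of six symbols, it is the Arason invariant of a quadratic form of dimension $16$. This makes it the Rost invariant of a torsor under $\Spin_{15}$, and hence under $E_8$; see Proposition~\ref{torsor}. We embed $K$ in a complete valued field $F$ in which the $t_i$ have independent values and the $a_{ij}$ are units. According to the reduction type of its Jacobian, a genus one curve over $F$ has a point over an extension of one of three kinds: dihedral, totally ramified of rank at most $2$, or of degree at most $4$ (Proposition~\ref{trichotomy}). None of these extensions splits $\xi$, by Proposition~\ref{splitting-fields}.

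The residue field of $F$ is pseudo algebraically closed, but not algebraically closed. This explains why the example is not visible over the fields $k(\!(t_1)\!)\cdots(\!(t_r)\!)$ used in \cite{ORS}. In characteristic $0$, every $E_8$-torsor over such a field has index dividing $60$ \cite[Theorem 1.3]{ORS}, whereas the index of our torsor is divisible by $8$.

\section{A quadratic form of dimension \texorpdfstring{$16$}{16}}\label{sec-form}

In Sections~\ref{sec-form}--\ref{sec-curves}, the fields $k$ and $K$ are as in Theorem~\ref{mainthm}, and $\xi$ is the class \eqref{xi}. In this section we realize $\xi$ as a Rost invariant.

We write $W(K)$ for the Witt ring of $K$, $I^m(K)$ for the powers of its fundamental ideal, and $e_3\colon I^3(K)\to H^3(K,\Z/2\Z)$ for the Arason invariant. Since $-1$ is a square in $K$, we have $2=0$ in $W(K)$. We set $\pf{b}=\langle 1,b\rangle$ for $b\in K^\times$.

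For $\nu=(\nu_1,\dots,\nu_4)\in\{0,1\}^4$, let
\[
b_\nu=\prod_{i=1}^4 t_i^{\nu_i}\prod_{1\leqslant i<j\leqslant 4}a_{ij}^{\nu_l\nu_m},
\]
where in the second product $\{l,m\}$ is the complement of $\{i,j\}$ in $\{1,2,3,4\}$. Let $q$ be the diagonal quadratic form with the sixteen entries $b_\nu$. For earlier constructions of spin torsors from binary codes, see \cite{RY}.

\begin{lemma}\label{form}
The form $q$ lies in $I^3(K)$, and $e_3(q)=\xi$.
\end{lemma}

\begin{proof}
In $W(K)$ we have
\[
q=\sum_{\nu}\ \prod_i\bigl(1+\nu_i\pf{t_i}\bigr)\prod_{i<j}\bigl(1+\nu_l\nu_m\pf{a_{ij}}\bigr).
\]
Call $\{i\}$ the support of $\pf{t_i}$, and $\{l,m\}$ the support of $\pf{a_{ij}}$. Expand the right-hand side. A product of distinct factors of these two kinds appears with coefficient $2^{4-|S|}$, where $S$ is the union of their supports. Hence $q$ is the sum of the products for which $S=\{1,2,3,4\}$.

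By Tsen's theorem $I^2(k(s))=0$, so every product involving two of the $a_{ij}$ vanishes. The only product with full support which involves no $a_{ij}$ is $\pf{t_1}\pf{t_2}\pf{t_3}\pf{t_4}$. A product with full support which involves exactly one $a_{ij}$ must also involve $t_i$ and $t_j$. Therefore
\[
q\equiv\sum_{i<j}\pf{a_{ij}}\pf{t_i}\pf{t_j}\pmod{I^4(K)}.\qedhere
\]
\end{proof}

For a simply connected almost simple group $G$ and a field $M\supset k$, let
\[r_G\colon H^1(M,G)\to H^3(M,\Q/\Z(2))\]
be the Rost invariant. We use the following standard facts.
\begin{enumerate}
\item The invariant $r_G$ commutes with field extensions and vanishes on the trivial torsor. If $f\colon G\to G'$ has Dynkin index $1$, then $r_{G'}\circ f_*=r_G$; see \cite[Part II]{GMS}.
\item Let $\Spin_n=\Spin(\varphi_0)$. If $\eta\in H^1(M,\Spin_n)$ maps to the class of the quadratic form $\varphi$ in $H^1(M,\on{SO}_n)$, then its Rost invariant is $e_3(\varphi-\varphi_0)$; see \cite[\S31.B]{KMRT}.
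\item The map $H^3(M,\Z/2\Z)\to H^3(M,\Q/\Z(2))$ is injective, by the Merkurjev--Suslin theorem. We regard it as an inclusion.
\end{enumerate}

\begin{prop}\label{torsor}
If $G$ is $E_8$, or $\Spin_n$ with $n\geqslant 15$, then $\xi$ is the Rost invariant of a $G$-torsor over $K$.
\end{prop}

\begin{proof}
Since $b_0=1$, we may write $q=\langle1\rangle\perp q'$. As $q\in I^3(K)$, the $15$-dimensional form $q'$ has trivial discriminant and split even Clifford algebra. Its class in $H^1(K,\on{SO}_{15})$ therefore lifts to some $\eta\in H^1(K,\Spin_{15})$. The split form of dimension $15$ is Witt equivalent to $\langle1\rangle$, so the Rost invariant of $\eta$ is $e_3(q'-\langle 1\rangle)=e_3(q)=\xi$.

The standard embeddings $\Spin_{15}\to\Spin_n$ have Dynkin index $1$. So does the homomorphism $\Spin_{16}\to E_8$ given by the root subsystem $D_8\subset E_8$, since it sends coroots to coroots. The image of $\eta$ in $H^1(K,G)$ is the required torsor.
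\end{proof}

\section{Splitting fields of \texorpdfstring{$\xi$}{xi}}\label{sec-fields}

In this section we construct the valued field $F$ and prove Proposition~\ref{splitting-fields}, which restricts the finite extensions of $F$ that split $\xi$. We write $\Gamma_M$ for the absolute Galois group of a field $M$. Recall that $M$ is \emph{pseudo algebraically closed} (PAC) if every geometrically integral $M$-variety has an $M$-point.

\begin{lemma}\label{residue}
There is a perfect PAC field $\kappa\supset k(s)$ such that $\Gamma_\kappa$ is a pro-$2$ group and the six elements $a_{ij}$ are linearly independent in $\kappa^\times/\kappa^{\times2}$.
\end{lemma}

\begin{proof}
Every field has a regular extension which is PAC \cite[Proposition 13.4.6]{FJ}, and every algebraic extension of a PAC field is PAC \cite[Corollary 11.2.5]{FJ}. Take a regular PAC extension of $k(s)$, pass to its perfect closure, and let $\kappa$ be the fixed field of a Sylow $2$-subgroup of the absolute Galois group. The $a_{ij}$ are independent modulo squares in $k(s)$. This independence is preserved by regular extensions and by unions of extensions of odd degree.
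\end{proof}

Choose real numbers $\gamma_1,\dots,\gamma_4$ which are linearly independent over $\Q$, and set
\[\Lambda=\Z_{(2)}\gamma_1\oplus\dots\oplus\Z_{(2)}\gamma_4\subset\mathbb R.\]
Let $F=\kappa(\!(t^\Lambda)\!)$ be the field of Hahn series, with its natural valuation $v$. We embed $K$ in $F$ by sending $t_i$ to $t^{\gamma_i}$.

The field $F$ is maximally complete. In particular, it is complete and henselian, and the degree of a finite extension of $F$ is the product of its ramification index and its residue degree. Both numbers are powers of $2$, by the choice of $\Lambda$ and $\kappa$. Thus $F$ is perfect, $\Gamma_F$ is a pro-$2$ group, and every finite extension of $F$ is tame. It follows that $\overline F$ is the compositum of the maximal unramified extension $\overline\kappa F$ and the totally ramified Kummer extension $F(t_1^{1/2^\infty},\dots,t_4^{1/2^\infty})$. These two Galois extensions are linearly disjoint, and so
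\begin{equation}\label{galois}
\Gamma_F=\Delta\times\Gamma_\kappa,\qquad \Delta\cong\Z_2^4,
\end{equation}
where $\Delta$ is the inertia group. Note that $\Delta$ is central in $\Gamma_F$.

For $b\in F^\times$, let $\chi_b\colon\Gamma_F\to\F_2$ be the Kummer character of $b$. Set $V=\Delta/2\Delta$, and let $\Alt(V)\cong\F_2^6$ be the space of alternating bilinear forms on $V$. The characters $\chi_{t_1},\dots,\chi_{t_4}$ restrict to a basis of the dual of $V$. Define a homomorphism $\omega\colon\Gamma_F\to\Alt(V)$ by
\[
\omega_\sigma(x,y)=\sum_{i<j}\chi_{a_{ij}}(\sigma)\bigl(\chi_{t_i}(x)\chi_{t_j}(y)-\chi_{t_j}(x)\chi_{t_i}(y)\bigr).
\]
It is trivial on $\Delta$, because the $a_{ij}$ lie in $\kappa$. It is surjective by Lemma~\ref{residue}.

For a finite extension $L/F$, let $V_L\subset V$ be the image of $\Gamma_L\cap\Delta$, and let $\Omega_L=\omega(\Gamma_L)$. The next lemma is a degree three version of the isotropic subspace argument for Brauer classes in \cite[Proposition 5.1]{RS}.

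\begin{lemma}\label{isotropic}
If $L$ splits $\xi$, then every form in $\Omega_L$ vanishes on $V_L\times V_L$. Consequently, if $d=\dim V_L$, then $\Omega_L$ has codimension at least $\binom d2$ in $\Alt(V)$.
\end{lemma}

\begin{proof}
Let $\sigma\in\Gamma_L$ and $x,y\in\Gamma_L\cap\Delta$. These are commuting elements of a pro-$2$ group, so there is a continuous homomorphism $f\colon\Z_2^3\to\Gamma_L$ sending the standard basis to $\sigma,x,y$. The ring $H^*(\Z_2^3,\F_2)$ is the exterior algebra on $\on{Hom}(\Z_2^3,\F_2)$. Hence the cup product of three characters, as an element of $H^3(\Z_2^3,\F_2)=\F_2$, is the determinant of their values on the standard basis. Since $\chi_{a_{ij}}(x)=\chi_{a_{ij}}(y)=0$, we find that $f^*(\xi_L)=\omega_\sigma(x,y)$. This proves the first assertion. The second follows, because the restriction map $\Alt(V)\to\Alt(V_L)$ is surjective.
\end{proof}

\begin{prop}\label{splitting-fields}
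Let $L/F$ be a finite extension which splits $\xi$.
\begin{enumerate}
\item We have $[L:F]\geqslant 8$.
\item Suppose that $L/F$ is Galois with group $D$ and inertia subgroup $Z$, and let $r=\dim_{\F_2}Z/2Z$. Then $D/Z$ cannot be generated by fewer than $\binom{4-r}{2}$ elements.
\end{enumerate}
\end{prop}

\begin{proof}
Let $d=\dim V_L$.

(1) Since $\omega$ is surjective and trivial on $\Delta$, Lemma~\ref{isotropic} gives
\[
[L:F]=[\Delta:\Gamma_L\cap\Delta]\cdot[\Gamma_F:\Delta\Gamma_L]\geqslant 2^{4-d}\cdot 2^{\binom d2}.
\]
For $d=0,1,2,3,4$, the exponent $4-d+\binom d2$ equals $4,3,3,4,6$.

(2) We have $Z=\Delta/(\Gamma_L\cap\Delta)$, so $Z/2Z=V/V_L$ and $d=4-r$. The map $\omega$ induces a surjection $D/Z\to\Alt(V)/\Omega_L$. Now apply Lemma~\ref{isotropic}.
\end{proof}

\section{Points on genus one curves over \texorpdfstring{$F$}{F}}\label{sec-curves}

We keep the notation of Section~\ref{sec-fields}. As in \cite[Section 3]{RS}, we represent a genus one curve by a cocycle with values in the torsion of its Jacobian. In the case of good reduction, the argument below is essentially that of Lang and Tate \cite{LT}.

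\begin{prop}\label{trichotomy}
Let $C$ be a genus one curve over $F$. Then $C(L)\neq\emptyset$ for a finite extension $L/F$ which satisfies one of the following conditions.
\begin{enumerate}
\item[(a)] The extension is Galois, and $\Gal(L/F)$ embeds in the dihedral group $\Z/n\Z\rtimes\{\pm1\}$ for some $n\geqslant 1$.
\item[(b)] The extension is Galois and totally ramified, and $\Gal(L/F)$ is generated by two elements.
\item[(c)] The extension has degree at most $4$.
\end{enumerate}
\end{prop}

\begin{proof}
Let $E$ be the Jacobian of $C$, and let $j$ be its $j$-invariant. Since $\Gamma_F$ is a pro-$2$ group, the class of $C$ in $H^1(F,E)$ is killed by a power $n$ of $2$. It is therefore represented by a cocycle $c\colon\Gamma_F\to E[n]$. We identify $C(\overline F)$ with the set $E(\overline F)$, equipped with the twisted action
\[\sigma*P=\sigma(P)+c_\sigma.\]

\smallskip
\emph{Case 1: $v(j)<0$.} The field $F$ is complete for a real valuation, so Tate's uniformization theorem \cite{Tate} applies. It gives an elliptic curve $E_0$ over $F$ with invariant $j$, and a $\Gamma_F$-equivariant surjection $\overline F^\times\to E_0(\overline F)$ whose kernel is generated by an element of $F^\times$ of positive valuation. We obtain an exact sequence of Galois modules
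\[
0\longrightarrow\mu_n\longrightarrow E_0[n]\longrightarrow\Z/n\Z\longrightarrow0.
\]
As $j\neq0,1728$, the curve $E$ is the twist of $E_0$ by a character $\varepsilon\colon\Gamma_F\to\{\pm1\}$. Identify $E(\overline F)$ with $E_0(\overline F)$, the Galois action being multiplied by $\varepsilon$, and let $c'_\sigma$ be the image of $c_\sigma$ in $\Z/n\Z$. The cocycle identity shows that
\[
\Gamma_F\longrightarrow\Z/n\Z\rtimes\{\pm1\},\qquad \sigma\longmapsto(c'_\sigma,\varepsilon(\sigma))
\]
is a homomorphism. Let $L$ be the fixed field of its kernel. Then $E_L=(E_0)_L$, and the restriction of $c$ to $\Gamma_L$ takes values in $\mu_n$. Hence the class of $C_L$ comes from $H^1(\Gamma_L,\overline F^\times)$, which is zero by Hilbert's Theorem 90. Thus $C(L)\neq\emptyset$, and (a) holds.

\smallskip
For the rest of the proof we assume that $v(j)\geqslant0$. The pro-$2$ group $\Gamma_F$ fixes one of the three points of order $2$ on $E$. Hence $E$ has an equation
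\[y^2=x^3+Ax^2+Bx,\qquad A\in F,\quad B\in F^\times.\]
Choose $u\in\overline F$ with $u^4=B$, and set $A'=A/u^2$. Then
\[
j=\frac{256\,(A'^2-3)^3}{A'^2-4}.
\]
Either of the inequalities $v(A')<0$ and $v(A'^2-4)>0$ would imply $v(j)<0$. Therefore
\begin{equation}\label{integral}
v(A')\geqslant0\qquad\text{and}\qquad v(A'^2-4)=0.
\end{equation}

\smallskip
\emph{Case 2: $v(j)\geqslant0$ and $v(B)\in4\Lambda$.} After rescaling $x$ and $y$ over $F$, we may assume that $v(B)=0$. By \eqref{integral}, the equation of $E$ then reduces to that of an elliptic curve $\overline E$ over $\kappa$. Reduction gives an equivariant isomorphism $E[n]\cong\overline E[n]$, so $\Delta$ acts trivially on $E[n]$. Thus $c$ restricts to a homomorphism $\Delta\to E[n]$. Let $\Delta_0$ be its kernel, and let $L$ be the fixed field of the normal subgroup $\Delta_0\times\Gamma_\kappa$ of \eqref{galois}. The extension $L/F$ is totally ramified, and its Galois group $\Delta/\Delta_0$ embeds in $(\Z/n\Z)^2$. So (b) holds.

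It remains to check that $C(L)\neq\emptyset$. Since $\kappa$ is PAC, $H^1(\kappa,\overline E)=0$. Hence there is a point $\overline P\in\overline E(\overline\kappa)$ such that $\sigma(\overline P)-\overline P$ is the reduction of $c_\sigma$ for every $\sigma\in\Gamma_\kappa$. The point $n\overline P$ is $\kappa$-rational, and by Hensel's lemma it lifts to some $R\in E(F)$. Let $P\in E(\overline F)$ be the solution of $nP=R$ which reduces to $\overline P$.

Let $\tau\in\Delta_0$ and $\sigma\in\Gamma_\kappa$. Then $c_{\tau\sigma}=c_\tau+\tau(c_\sigma)=c_\sigma$. The points $\tau\sigma(P)-P$ and $c_{\tau\sigma}$ both lie in $E[n]$, and both reduce to $\sigma(\overline P)-\overline P$. They are therefore equal. This shows that $c$ restricts to a coboundary on $\Gamma_L$, as required.

\smallskip
\emph{Case 3: $v(j)\geqslant0$ and $v(B)\notin4\Lambda$.} Here $v(u)\notin\Lambda$, so some $\tau\in\Delta$ moves $u$. The ratio $\tau(u)/u$ is a fourth root of unity. Replacing $\tau$ by $\tau^2$ if necessary, we may assume that $\tau(u)=-u$. In particular, $\tau$ fixes $A'$.

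Let $E'$ be the curve $y^2=x^3+A'x^2+x$, and consider the isomorphism
\[\psi\colon E(\overline F)\to E'(\overline F),\qquad (x,y)\mapsto(x/u^2,y/u^3).\]
It satisfies $\tau(\psi(P))=-\psi(\tau(P))$. By \eqref{integral}, $E'$ has good reduction. Since $\tau$ acts trivially on the residue field $\overline\kappa$, it acts trivially on $E'[2n]$. It follows that $\tau$ acts as $-1$ on $E[2n]$.

The subset $E[2n]\subset C(\overline F)$ is stable under the twisted action. The fixed points of $\tau$ in this subset are the four solutions of $2P=c_\tau$. Since $\tau$ is central in $\Gamma_F$, the twisted action permutes these four points. Hence $C$ has a closed point of degree at most $4$, and (c) holds.
\end{proof}

\section{Torsors split by genus one curves}

In this section we prove the positive part of Theorem~\ref{classification}. We assume that $\on{char}(k)\neq2,3$, and $K$ now denotes an arbitrary field containing $k$. Our curves are linear sections of del Pezzo varieties, as in the construction for Severi--Brauer surfaces in \cite{dJH}.

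\begin{lemma}\label{bertini}
Let $Y\subset\P^N_K$ be a smooth geometrically integral closed subvariety of dimension $m\geqslant2$, whose canonical bundle becomes isomorphic to $\mathcal O_Y(1-m)$ over $\overline K$. Then $Y$ contains a genus one curve defined over $K$.
\end{lemma}

\begin{proof}
The field $K$ is infinite. By Bertini's theorem, $m-1$ general $K$-hyperplanes cut out a smooth geometrically connected curve on $Y$. By adjunction, its canonical bundle has degree $0$.
\end{proof}

\begin{prop}\label{spin14}
Let $G$ be $G_2$, or $\Spin_n$ with $7\leqslant n\leqslant14$. Then every $G$-torsor over $K$ is split by a genus one curve.
\end{prop}

\begin{proof}
We first show that every $14$-dimensional form $\psi\in I^3(K)$ becomes hyperbolic over the function field of a genus one curve. Write $\pi'$ for the pure part of a Pfister form $\pi$, so that $\pi=\langle1\rangle\perp\pi'$. By a theorem of Rost \cite[Theorem 21.3]{Gar}, one of the following holds:
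\begin{enumerate}
\item $\psi$ is similar to $\pi_1'\perp-\pi_2'$, where $\pi_1,\pi_2$ are $3$-fold Pfister forms over $K$;
\item $\psi$ is similar to the transfer $\on{tr}_{L/K}(\sqrt d\,\pi')$, where $L=K(\sqrt d)$ is a quadratic extension and $\pi$ is a $3$-fold Pfister form over $L$.
\end{enumerate}
A $3$-fold Pfister form becomes hyperbolic over any field in which the conic attached to one of its $2$-fold factors has a point. In case (1), let $Y$ be the product of such conics for $\pi_1$ and $\pi_2$. In case (2), let $Y$ be the Weil restriction from $L$ to $K$ of such a conic for $\pi$. In both cases $Y$ is a form of $\P^1\times\P^1$. Applying Lemma~\ref{bertini} to its anticanonical embedding, we find a genus one curve $C\subset Y$.

In case (1), both $\pi_i$ are hyperbolic over $K(C)$, and hence so is $\psi$. In case (2), $\pi$ is hyperbolic over $L(C)$. Over $K(C)$, the form $\psi$ is then Witt equivalent to a scalar multiple of the transfer of $\langle-\sqrt d\rangle$. This binary form is hyperbolic, because $\sqrt d$ has trace $0$.

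A $G_2$-torsor corresponds to an octonion algebra, and it is trivial as soon as the norm form of this algebra is hyperbolic. The norm form lies in $I^3(K)$ and has dimension $8$. Adding three hyperbolic planes, we obtain the claim for $G_2$.

Now let $\eta\in H^1(K,\Spin_n)$, let $\varphi$ be the associated $n$-dimensional form, and let $\varphi_0$ be the split form. The class $\varphi-\varphi_0\in I^3(K)$ is represented by a form of dimension $14$. Hence $\varphi\cong\varphi_0$ over $K(C)$ for some genus one curve $C$. Over $K(C)$, the class $\eta$ therefore comes from the kernel $\mu_2$ of $\Spin_n\to\on{SO}_n$. This kernel lies in a split torus, so $\eta_{K(C)}$ is trivial by Hilbert's Theorem 90.
\end{proof}

\begin{prop}\label{f4}
Let $G$ be $F_4$, or the simply connected group of type $E_6$. Then every $G$-torsor over $K$ is split by a genus one curve.
\end{prop}

\begin{proof}
An $F_4$-torsor corresponds to an Albert algebra $J$ over $K$, and it is trivial if and only if the group $\on{Aut}(J)$ is split. We use two facts.
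\begin{enumerate}
\item Every Albert algebra is given by a Tits construction \cite[\S39]{KMRT}. This construction provides a $K$-form $H$ of $\on{SL}_3$ acting on $J$ by automorphisms. Over $\overline K$, the space $J$ is a sum of three copies of the $3\times3$ matrices, and $h\in\on{SL}_3$ acts by $(x,y,z)\mapsto(x,yh^{-1},hz)$.
\item A group of type $F_4$ which is isotropic but not split has relative rank $1$ and anisotropic kernel of type $B_3$; see \cite{Tits}.
\end{enumerate}
In the situation of (2), every non-trivial cocharacter defined over the base field is geometrically conjugate to a multiple of the fundamental coweight $\varpi_4^\vee$. In Bourbaki's coordinates $\varpi_4^\vee=2\epsilon_1$. The weights of $J$ are $0$ and the short roots $\pm\epsilon_i$ and $\frac12(\pm\epsilon_1\pm\epsilon_2\pm\epsilon_3\pm\epsilon_4)$, on which $\varpi_4^\vee$ takes the values $0,\pm1,\pm2$. Thus such a cocharacter has five distinct weights on $J$.

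Let $Y$ be the variety of Borel subgroups of $H$. Embed $Y$ in $\P(\on{Lie}H)=\P^7_K$ by sending a Borel subgroup to its highest root line. Over $\overline K$, this is the incidence threefold in $\P^2\times\P^2$, embedded by $\mathcal O(1,1)$, and its canonical bundle is $\mathcal O(-2,-2)$. By Lemma~\ref{bertini}, $Y$ contains a genus one curve $C$.

Over $K(C)$ the group $H$ has a Borel subgroup. Choose a maximal torus in it, defined over $K(C)$. The highest coroot is Galois invariant, so it gives a cocharacter of $\on{Aut}(J)$ defined over $K(C)$. By (1), its weights on $J$ are $-1$, $0$ and $1$. Hence $\on{Aut}(J)_{K(C)}$ is isotropic and is not as in (2). It is therefore split.

Finally, let $\mu_3$ be the center of $E_6$. The map $H^1(K,F_4\times\mu_3)\to H^1(K,E_6)$ is surjective \cite[Section 9]{Gar}. Lift a given $E_6$-torsor to $F_4\times\mu_3$, and choose a genus one curve $C$ which splits the $F_4$-component. Over $K(C)$, the torsor comes from $\mu_3$. Since $\mu_3$ lies in a split torus, the torsor is trivial over $K(C)$.
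\end{proof}

\section{Proofs of Theorems \ref{mainthm} and \ref{classification}}

\begin{proof}[Proof of Theorem~\ref{mainthm}]
By Proposition~\ref{torsor}, it is enough to prove that no genus one curve over $K$ splits $\xi$. Suppose that $C$ is such a curve, and let $L/F$ be the extension given by Proposition~\ref{trichotomy} for $C_F$. Completion at an $L$-point of $C$ embeds $L(C)$ in the Laurent series field $L(\!(z)\!)$, and the map $H^3(L,\Z/2\Z)\to H^3(L(\!(z)\!),\Z/2\Z)$ is injective. Hence $L$ splits $\xi$.

Case (c) of Proposition~\ref{trichotomy} contradicts Proposition~\ref{splitting-fields}(1). In cases (a) and (b), the extension $L/F$ is Galois. Let $D$, $Z$ and $r$ be as in Proposition~\ref{splitting-fields}(2).

In case (b) we have $D=Z$ and $r\leqslant2$. This is impossible, because $\binom{4-r}{2}\geqslant1$.

In case (a), $D$ is a subgroup of a dihedral group, so it is generated by two elements. Hence $\binom{4-r}{2}\leqslant2$, which forces $r\geqslant2$. Thus $Z$ is not cyclic, and so it contains an element $\rho$ outside $\Z/n\Z$. Conjugation by $\rho$ inverts $D\cap\Z/n\Z$. On the other hand, $Z$ is central in $D$ by \eqref{galois}. Therefore the cyclic group $D\cap\Z/n\Z$ has order at most $2$. It follows that $D=Z\cong(\Z/2\Z)^2$. We are then in case (b), which has been excluded.
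\end{proof}

\begin{proof}[Proof of Theorem~\ref{classification}]
The answer is negative for $E_8$ and for $\Spin_n$ with $n\geqslant15$, by Theorem~\ref{mainthm}. Every torsor under $\on{SL}_n$ or $\on{Sp}_{2n}$ is trivial. The remaining groups are $\Spin_n$ with $7\leqslant n\leqslant14$, $G_2$, $F_4$ and $E_6$. They are covered by Propositions~\ref{spin14} and~\ref{f4}.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{versal}]
Let $X$ be a versal $E_8$-torsor. By definition \cite[Part I, Section 5]{GMS}, $X$ is the generic fiber of a torsor $\mathcal X$ over a smooth integral $k$-variety $S$, with the following property: for every dense open $U\subset S$, every $E_8$-torsor over a field $M\supset k$ is the fiber of $\mathcal X$ at a point of $U(M)$.

Suppose that a curve $C$ of genus $g$ splits $X$, so that there is a morphism $C\to X/B$. Then the residue field of every closed point of $C$ splits $X$. The index of $X$ is the torsion index of $E_8$, by a theorem of Grothendieck (see \cite[Proposition 2.1]{ORS}), and this equals $2880$ by \cite{Totaro}. Applying this to a canonical divisor of $C$, we see that $2880$ divides $2g-2$. Thus $g=1$ or $g\geqslant1441$.

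If $g=1$, then $C$ extends to a family $\mathcal C$ of genus one curves over a dense open $U\subset S$, with a $U$-morphism $\mathcal C\to\mathcal X_U/B$. By versality, every $E_8$-torsor is then split by a genus one curve. This contradicts Theorem~\ref{mainthm}.
\end{proof}

\end{document}
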